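\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\prob}[1]{\textsc{#1}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}{0pt}%
  {3.25ex \@plus1ex \@minus .2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\title{Edge coloring is NP-complete on graphs of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the complexity of \prob{Edge Coloring} on graphs of bounded clique-width. The problem has been known since 1990 to be polynomial for bounded treewidth, and a recent proof of the Overfull Conjecture for large graphs makes it polynomial for clique-width two. Whether it is polynomial for every fixed clique-width has remained open.

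We show that \prob{Edge Coloring} is \NP-complete on graphs of linear clique-width at most $12$, even if a corresponding expression is given. Deciding whether a regular graph has a $1$-factorization is \NP-complete for linear clique-width at most $21$. One step of our reduction resembles, in reverse, the correspondence between modules and capacities that Kratsch and Nelles (ESA 2018) used to speed up \prob{Maximum Matching}. We encode all clauses of a formula in the vertex capacities of a single clique.
\end{abstract}

\section{Introduction}

Width parameters are among the most successful tools for finding tractable cases of hard graph problems. Treewidth covers a very wide range of problems, but it can only be small on sparse graphs. Clique-width is bounded whenever treewidth is, and it is also small on many dense graphs, such as cliques and cographs. It is therefore natural to ask which algorithms for bounded treewidth have a counterpart for bounded clique-width.

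For problems that are expressible in monadic second-order logic with vertex sets there is a general positive answer~\cite{CMR00}. Problems that select or partition edges need individual treatment, since a single operation may create a large complete bipartite subgraph. Several of them are nevertheless polynomial for every fixed clique-width, e.g., \prob{Hamiltonian Cycle} and \prob{Edge Dominating Set}, and so is \prob{Vertex Coloring}~\cite{EGW01,KR03}. The algorithms exploit that vertices with the same neighbors in the remaining graph are interchangeable, so that it suffices to count them.

Kratsch and Nelles~\cite{KN18} gave a particularly clean form of this idea for \prob{Maximum Matching} and the more restrictive parameter modular-width. They showed that a module can be exchanged for a complete bipartite graph plus isolated vertices, and that each of these three vertex classes then acts as one vertex with a capacity. What remains is a $b$-matching problem on a small graph.

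An edge coloring is a partition into matchings, so one may hope that counting also works for \prob{Edge Coloring}. By Vizing's theorem~\cite{Vizing64}, a graph of maximum degree $\Delta$ needs $\Delta$ or $\Delta+1$ colors, and deciding between the two is \NP-complete in general~\cite{Holyer81,LG83}. Bodlaender~\cite{Bodlaender90} gave a polynomial-time algorithm for bounded treewidth. For bounded clique-width the problem has stayed open, for a long time even on cographs, which are the graphs of clique-width at most two (see, e.g.,~\cite{Gurski08,GLPR19}). This first case has now been resolved. Chen, Folz, and Shan~\cite{CFS26} proved that a sufficiently large $n$-vertex graph with $\Delta\geq 2\lfloor (n-1)/8\rfloor$ needs $\Delta+1$ colors only if it has an overfull subgraph, which can be tested in polynomial time. Connected cographs on $n\geq2$ vertices have $\Delta\geq n/2$, so their theorem applies. To the best of our knowledge, neither an algorithm nor \NP-hardness was known for any larger constant bound on the clique-width.

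\subparagraph{Our work.}
\begin{table}
\centering
\begin{tabular}{l|l|l}
\multicolumn{1}{c|}{\bfseries Graph class} & \multicolumn{1}{c|}{\bfseries Previously} & \multicolumn{1}{c}{\bfseries Our result}\\ \hline
bounded treewidth & polynomial \cite{Bodlaender90} & \\ \hline
bounded clique-width and degree & polynomial \cite{Bodlaender90,GW00} & \\ \hline
clique-width at most $2$ & polynomial \cite{CFS26} & \\ \hline
(linear) clique-width at most $12$ & open & \NP-complete (Theorem~\ref{thm:main})\\ \hline
regular, (linear) clique-width at most $21$ & open & \NP-complete (Theorem~\ref{thm:regular})
\end{tabular}
\caption{The complexity of \prob{Edge Coloring}. Both hardness results hold for simple graphs that are given together with a linear clique-width expression.}\label{table:overview}
\end{table}
We prove that \prob{Edge Coloring} is \NP-complete on graphs of linear clique-width at most $12$; see Table~\ref{table:overview}. Thus, unless $\mathsf{P}=\NP$, there is no algorithm with running time $n^{f(k)}$ on graphs of clique-width $k$, for any function $f$. The same follows for every parameter that is bounded on classes of bounded clique-width, such as rank-width.

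One step of the reduction resembles the exchange of modules and capacities from~\cite{KN18}, in the opposite direction. We first design a multigraph, in which the number of edges between two vertices plays the role of a capacity. Afterwards we express these numbers by complete bipartite subgraphs, at the cost of only a few labels. The multigraph consists of a part of pathwidth at most $7$ and a single clique.

The clique carries the clauses. We arrange that each of its vertices $v$ must see a certain number $D(v)$ of colors that are reserved for $v$. As with a module in a matching problem, only these numbers matter. The edges of the clique have to be distributed among their endpoints so that $v$ receives $D(v)$ of them, which is a $b$-matching problem between edges and vertices. We choose the numbers so that this problem falls apart into one small problem per clause. The clique is symmetric, so it is the value $D(v)$ alone that determines the clause to which $v$ belongs. Hence, a clique-width expression may create the vertices variable by variable, and it never has to remember their clauses.

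The part of small pathwidth carries the variables. For each variable we need a gadget that raises the numbers $D(v)$ on one of two prescribed vertex sets. The difficulty is that the number of colors grows with the formula, whereas the pathwidth must not. We solve this with a gadget on eight vertices that removes one color from a set while preserving whether a test color belongs to the set. A chain of $\Delta-2$ such gadgets is an inverter of constant pathwidth.

\subparagraph{Related work.}
Encoding a truth value by two edges having equal or different colors, and inverting it with a piece of the Petersen graph, is due to Holyer~\cite{Holyer81}. For three colors, our eight-vertex gadget is his inverting component with one additional vertex. Leven and Galil~\cite{LG83} extended his result to every fixed number of colors, going through multigraphs. These reductions cannot give bounded clique-width unless $\mathsf{P}=\NP$, because graphs of bounded clique-width and bounded degree have bounded treewidth~\cite{GW00}. Replacing a vertex by $K_{\Delta,\Delta-1}$ to remove parallel edges goes back to Meredith~\cite{Meredith73}. Tight degree sequences have been used before to impose structure on a complete bipartite graph, in hardness proofs for discrete tomography~\cite{CD01,DGM12}.

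For each fixed clique-width, a single maximum matching can be found in almost linear time, as Ducoffe~\cite{Ducoffe21} showed for graphs given with an expression. \prob{Hamiltonian Cycle}, \prob{Edge Dominating Set}, and \prob{Vertex Coloring} are $\mathsf{W}[1]$-hard when parameterized by clique-width~\cite{FGLS10}. Problems that are polynomial for bounded treewidth and \NP-complete for constant clique-width include \prob{Vertex-Disjoint Paths}~\cite{GW06} and, by recent work of Dallard et al.~\cite{DPL26}, \prob{Chromatic Sum}.

\subparagraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:modules} shows how to pass from multigraphs to simple graphs of small linear clique-width. The variable gadgets are constructed in Section~\ref{sec:selectors}, and Section~\ref{sec:main} contains the reduction. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

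Graphs are simple, while multigraphs may have parallel edges but no loops. We write $[k]=\{1,\ldots,k\}$, and $A\sqcup B$ denotes a union of two sets that are required to be disjoint. A \emph{$\Delta$-coloring} of a multigraph assigns colors from $[\Delta]$ to its edges so that edges with a common endpoint get different colors. The problem \prob{Edge Coloring} asks, given a graph $G$ and an integer $\Delta$, whether $G$ has a $\Delta$-coloring. For a $\Delta$-regular graph this is the same as a \emph{$1$-factorization}, i.e., a partition of the edges into perfect matchings.

A \emph{tournament} is an orientation of a complete graph. We need one classical result.

\begin{theorem}[\cite{Landau53}]\label{thm:landau}
Integers $s_1\leq\dots\leq s_r$ are the out-degrees of a tournament on $r$ vertices if and only if $s_1+\dots+s_i\geq\binom{i}{2}$ for all $i\in[r]$, with equality for $i=r$.
\end{theorem}

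\subparagraph{Width parameters.}
A \emph{path decomposition} of a multigraph is a sequence of vertex sets, called \emph{bags}, such that each vertex lies in a non-empty interval of bags and the two ends of each edge share a bag. The \emph{pathwidth} is the least possible size of a largest bag, minus one.

A \emph{linear $k$-expression} builds a graph with vertex labels from $[k]$, starting from the empty graph, by a sequence of the following operations: create an isolated vertex with label $i$; \emph{join} two labels $i\neq j$, i.e., add all missing edges between the vertices with label $i$ and those with label $j$; change label $i$ to $j$ everywhere. The \emph{linear clique-width} of $G$ is the least $k$ for which a linear $k$-expression builds $G$. \emph{Clique-width} additionally allows disjoint unions of labeled graphs, so it is at most the linear clique-width. A \emph{module} is a set of vertices that all have the same neighbors outside of the set.

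\subparagraph{Gadgets.}
Fix $\Delta$. A \emph{gadget} is a multigraph that may also have \emph{half-edges}, which have only one end. Every vertex of a gadget is incident with at most $\Delta$ edges and half-edges in total. A \emph{coloring} of a gadget is a $\Delta$-coloring of its edges and half-edges. To \emph{glue} two half-edges means to merge them into one edge. We may also \emph{discard} a half-edge. By the degree bound, every coloring of the remaining gadget extends to a discarded half-edge, so we can argue as if it were still present.

When we speak about a coloring, the name of an edge or half-edge also stands for its color, and the name of a set of edges stands for its set of colors. A \emph{port} is an ordered pair $(x_1,x_2)$ of half-edges. It is \emph{equal} in a coloring if $x_1=x_2$, and \emph{unequal} otherwise. Two ports are glued by gluing their first half-edges and gluing their second half-edges.

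\section{Capacities and Modules}\label{sec:modules}

In this section we show that parallel edges, as well as a constant number of cliques, are cheap with respect to linear clique-width. This lets us work with multigraphs in the rest of the paper.

\begin{theorem}\label{thm:expand}
Let $H$ be a multigraph of maximum degree at most $\Delta$, where $\Delta\geq2$. Let $K\subseteq V(H)$ be such that $H[K]$ is a disjoint union of $q$ simple complete graphs. Given a path decomposition of $H-E(H[K])$ with bags of size at most $b$, one can compute a graph $G$ and a linear $(b+q+3)$-expression for $G$ in time polynomial in $\Delta$ and the input size, such that $G$ has a $\Delta$-coloring if and only if $H$ has one. The graph $G$ has at most $2\Delta|V(H)|$ vertices and maximum degree at most $\Delta$. If $H$ is $\Delta$-regular, then so is $G$.
\end{theorem}

\subparagraph{Construction.}
We keep the vertices of $K$. Each vertex $x\notin K$ is replaced by a complete bipartite graph with sides $Z_x$ and $W_x$, where $|Z_x|=\Delta-1$ and $|W_x|=\Delta$. The edges of $H$ at $x$ are attached to pairwise different vertices of $W_x$; we call them the \emph{outer edges} at $W_x$. The resulting graph $G$ is simple, because $H[K]$ is simple and no vertex of any $W_x$ has two outer edges. The claims on size and degrees are immediate.

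The set $Z_x$ is a module of $G$. The next lemma says that it leaves a capacity of one per color for the outer edges, so that $Z_x\cup W_x$ behaves like the single vertex $x$.

\begin{lemma}[cf.~\cite{Meredith73}]\label{lem:module}
An assignment of colors from $[\Delta]$ to the outer edges at $W_x$ extends to the edges between $Z_x$ and $W_x$, without a conflict at any vertex of $Z_x\cup W_x$, if and only if the assigned colors are pairwise different.
\end{lemma}

\begin{proof}
Each vertex of $Z_x$ has degree $\Delta$ and hence sees every color. Thus, each color forms a matching that covers $Z_x$ and $\Delta-1$ vertices of $W_x$. Only one vertex of $W_x$ is left at which an outer edge can have this color.

Conversely, pairwise different colors extend to a bijection $\gamma\colon W_x\to[\Delta]$ such that the outer edge at $w$, if present, has color $\gamma(w)$. Let $Z_x=\{z_1,\ldots,z_{\Delta-1}\}$, and give the edge $\{z_i,w\}$ the color $\gamma(w)+i$ modulo $\Delta$.
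\end{proof}

Applying Lemma~\ref{lem:module} to all $x\notin K$ shows that $G$ has a $\Delta$-coloring if and only if $H$ has one.

\subparagraph{Width.}
We use $b$ \emph{slots}, one label for each of the $q$ cliques, two \emph{temporary} labels, and one \emph{dead} label that is never joined. We scan the bags in order. When moving to the next bag, we first handle the vertices that leave, then those that enter, and then the edges of $H-E(H[K])$ whose ends share a bag for the first time. Each vertex $x$ of the current bag owns a slot. The vertices with this label are exactly $Z_x$ if $x\notin K$, and $x$ itself if $x\in K$.

\begin{itemize}
\item When $x\in K$ enters, we create it in a free slot. When $x\notin K$ enters, we create $Z_x$ in a free slot. We then create the $\Delta-\deg_H(x)$ vertices of $W_x$ without an outer edge, using a temporary label, join them to the slot, and make them dead.
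\item For an edge between $x,y\notin K$, we create its ends in $W_x$ and $W_y$ with the two temporary labels. We join them to each other, join the first to the slot of $x$ and the second to the slot of $y$, and make both dead. For an edge between $x\in K$ and $y\notin K$, we create only its end in $W_y$, join it to both slots, and make it dead. Parallel edges are handled one at a time.
\item When $x\notin K$ leaves, we make $Z_x$ dead. When $x\in K$ leaves, we join its slot to the label of its clique and then change its label to that of the clique.
\end{itemize}

After the last bag, all remaining vertices leave. An edge of $H[K]$ is created when the second of its ends leaves. All other edges of $G$ have an end in some $W_x$ and are created with that end, or with the pair of ends. No further edges arise. This is a linear $(b+q+3)$-expression for $G$, which proves Theorem~\ref{thm:expand}.

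\section{Selectors}\label{sec:selectors}

In this section we construct the gadget that represents a variable. It forces all ports in one of two families to be equal, and it does not restrict the colors in any other way that matters to us.

\begin{theorem}\label{thm:selector}
For all $\Delta\geq4$ and $d\geq1$ one can construct, in time polynomial in $\Delta$ and $d$, a gadget with $\Oh(d\Delta)$ vertices, called a \emph{selector}. Its half-edges form two families $P$ and $N$ of $d$ ports each, called \emph{exits}, and the following holds.
\begin{enumerate}
\item[(a)] In every coloring, all exits in $P$ are equal or all exits in $N$ are equal.
\item[(b)] Every assignment of colors to the exits that makes all exits of one family equal and all exits of the other family unequal extends to a coloring.
\item[(c)] There is a path decomposition with bags of size at most $7$ in which every exit has its own bag, of size at most $4$, that contains the ends of its two half-edges.
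\end{enumerate}
\end{theorem}

\subsection{Filters}

Consider two vertices $u$ and $u'$ that are joined by $\Delta-k$ parallel edges and have $k$ further edges each. If the further edges are colored without a conflict, then the coloring extends to the parallel edges if and only if the $k$ colors at $u$ are the same as the $k$ colors at $u'$. Our basic gadget consists of four such pairs.

\begin{definition}\label{def:filter}
Let $s\in[\Delta-2]$. The \emph{filter} $F_s$ has the eight vertices $u_i,u'_i$ with $i\in[4]$. Its edges and half-edges are given by the following table.
\begin{center}
\begin{tabular}{c|c|c|c}
$i$ & edges between $u_i$ and $u'_i$ & also at $u_i$ & also at $u'_i$\\ \hline
$1$ & $\Delta-s-1$ & $B$ & $X,\ g$\\
$2$ & $\Delta-s-1$ & $X,\ h$ & $Y,\ e$\\
$3$ & $\Delta-s-1$ & $Y,\ f$ & $B',\ g$\\
$4$ & $\Delta-2$ & $a,\ f$ & $a',\ h$
\end{tabular}
\end{center}
Here $X$ and $Y$ are sets of $s$ parallel edges each, and $f,g,h$ are single edges. Each of these five names appears at its two endpoints. Further, $B$ is a set of $s+1$ half-edges, $B'$ is a set of $s$ half-edges, and $a,a',e$ are single half-edges. We call $(a,B)$ the \emph{input} and $(a',B')$ the \emph{output}.
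\end{definition}

All vertices of $F_s$ have degree $\Delta$. By the observation above, an assignment of colors to the named edges and half-edges extends to a coloring if and only if no color is repeated within $B$, $B'$, $X$, or $Y$, and
\begin{align}
B&=X\sqcup\{g\},\label{eq:1}\\
X\sqcup\{h\}&=Y\sqcup\{e\},\label{eq:2}\\
Y\sqcup\{f\}&=B'\sqcup\{g\},\label{eq:3}\\
\{a\}\sqcup\{f\}&=\{a'\}\sqcup\{h\}.\label{eq:4}
\end{align}

\begin{lemma}\label{lem:filtersound}
In every coloring of $F_s$ we have $a\in B$ if and only if $a'\in B'$. If $a\in B$, then $e\in B\setminus\{a\}$.
\end{lemma}

\begin{proof}
We have $g\in Y\cup\{f\}$ by~\eqref{eq:3}, $Y\subseteq X\cup\{h\}$ by~\eqref{eq:2}, and $g\notin X$ by~\eqref{eq:1}. Hence $g\in\{f,h\}$.

First, let $f=h$, so that $f=g=h$. Then~\eqref{eq:4} gives $a=a'\neq g$, and~\eqref{eq:3} gives $Y=B'$. By~\eqref{eq:1} and~\eqref{eq:2} we have $B=B'\sqcup\{e\}$. Since $g\in B$ and $g\notin B'$, it follows that $e=g\neq a$. Both claims follow.

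Now let $f\neq h$. Then~\eqref{eq:4} gives $f=a'$ and $h=a$. If $g=h$, then $a\in B$ by~\eqref{eq:1}. As $f\neq g$, equation~\eqref{eq:3} yields $a'=f\in B'$ and $a=g\in Y$. Moreover, $B=Y\sqcup\{e\}$ by~\eqref{eq:1} and~\eqref{eq:2}, so $e\in B\setminus\{a\}$. If instead $g=f$, then $a'=g\notin B'$ by~\eqref{eq:3}. Also $a=h\notin X$ by~\eqref{eq:2} and $a\neq g$, so $a\notin B$ by~\eqref{eq:1}.
\end{proof}

\begin{lemma}\label{lem:filtercomplete}
Let $a$ be a color and let $B$ be a set of $s+1$ colors. Each of the following choices of $a'$, $e$, and $B'$ extends to a coloring of $F_s$.
\begin{enumerate}
\item[(I)] $a'=a$,\quad $e\in B\setminus\{a\}$,\quad $B'=B\setminus\{e\}$.
\item[(II)] If $a\in B$:\quad $e\in B\setminus\{a\}$,\quad $a'\notin B\setminus\{e\}$,\quad $B'=(B\setminus\{a,e\})\cup\{a'\}$.
\item[(III)] If $a\notin B$:\quad $a'\in B$,\quad $e\in(B\cup\{a\})\setminus\{a'\}$,\quad $B'=(B\cup\{a\})\setminus\{a',e\}$.
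\end{enumerate}
\end{lemma}

\begin{proof}
The following values satisfy \eqref{eq:1}--\eqref{eq:4}. Note that $a'\neq a$ in (II) and (III).
\[
\begin{array}{c|ccccc}
 & f & g & h & X & Y\\ \hline
\text{(I)} & e & e & e & B\setminus\{e\} & B\setminus\{e\}\\
\text{(II)} & a' & a & a & B\setminus\{a\} & B\setminus\{e\}\\
\text{(III)} & a' & a' & a & B\setminus\{a'\} & B'
\end{array}\qedhere
\]
\end{proof}

\subsection{Inverters and Splitters}

We use filters in two ways. A long chain of them turns a test for inequality into a test for equality, and a single copy of $F_1$ duplicates an equality.

\begin{definition}\label{def:inverter}
The \emph{inverter} consists of a vertex $o$ and the filters $F_{\Delta-2},F_{\Delta-3},\ldots,F_1$. The output of $F_{s+1}$ is glued to the input of $F_s$, i.e., $a'$ to $a$ and $B'$ to $B$. All half-edges $e$ are discarded. The $\Delta-1$ half-edges in the set $B$ of $F_{\Delta-2}$ are attached to $o$, and $o$ gets one more half-edge $y_2$. Let $y_1$ be the half-edge $a$ of $F_{\Delta-2}$. Let $x_1$ be the half-edge $a'$ of $F_1$, and let $x_2$ be the only half-edge in its set $B'$. The inverter has the \emph{input port} $(y_1,y_2)$ and the \emph{output port} $(x_1,x_2)$.
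\end{definition}

\begin{lemma}\label{lem:inverter}
An assignment of colors to $y_1,y_2,x_1,x_2$ extends to a coloring of the inverter if and only if exactly one of the two ports is equal.
\end{lemma}

\begin{proof}
Since $o$ has degree $\Delta$, the input of the first filter is $a=y_1$ and $B=[\Delta]\setminus\{y_2\}$. Thus, $a\in B$ holds there if and only if $y_1\neq y_2$. The output of the last filter satisfies $a'\in B'$ if and only if $x_1=x_2$. Applying Lemma~\ref{lem:filtersound} along the chain shows that exactly one port is equal.

For the converse, let colors be given such that exactly one port is equal. We first color $F_{\Delta-2}$ so that $a'=x_1$ and $x_2\in B'$, using Lemma~\ref{lem:filtercomplete}.
\begin{itemize}
\item Let $x_1=y_1$. Then $x_2\neq y_2$, as otherwise both ports or neither would be equal. So $x_2\in B$. We use (I) with some $e\in B\setminus\{x_1,x_2\}$, which exists since $|B|\geq3$.
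\item Let $x_1\neq y_1$ and $y_1\neq y_2$. Then $a\in B$ and $x_1=x_2$. We use (II) with $a'=x_1$. If $x_1\in B$ we take $e=x_1$, and otherwise we take any $e\in B\setminus\{a\}$.
\item Let $x_1\neq y_1$ and $y_1=y_2$. Then $a\notin B$, $x_1\in B$, and $x_1\neq x_2$. We use (III) with $a'=x_1$ and any $e\in[\Delta]\setminus\{x_1,x_2\}$. This gives $B'=[\Delta]\setminus\{x_1,e\}$.
\end{itemize}
By Lemma~\ref{lem:filtersound}, $x_1\in B'$ holds only if $y_1\neq y_2$, i.e., only if $x_1=x_2$.

We color the remaining filters in order. We maintain that the current input satisfies $a=x_1$ and $x_2\in B$, and that $x_1\in B$ only if $x_1=x_2$. As $|B|\geq2$, there is some $e\in B\setminus\{x_2\}$, and the invariant gives $e\neq a$. So (I) applies, and it preserves the invariant. The last filter outputs $a'=x_1$ and $B'=\{x_2\}$, as required.
\end{proof}

\begin{definition}\label{def:splitter}
The \emph{splitter} is the filter $F_1$, with $B=\{b_1,b_2\}$ and $B'=\{b'\}$. Its \emph{input port} is $(a,b_1)$, its \emph{first output port} is $(a',b')$, and its \emph{second output port} is $(e,b_2)$.
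\end{definition}

\begin{lemma}\label{lem:splitter}
If the input port of a colored splitter is equal, then both output ports are equal. Every assignment of colors to the input port extends to a coloring in which all three ports are equal or all three ports are unequal.
\end{lemma}

\begin{proof}
If $a=b_1$, then Lemma~\ref{lem:filtersound} gives $a'=b'$ and $e=b_2$. For the second claim, choose $b_2\notin\{a,b_1\}$ and use (I) of Lemma~\ref{lem:filtercomplete}. If $a=b_1$, take $e=b_2$. If $a\neq b_1$, take $e=b_1$; the output ports are then colored $(a,b_2)$ and $(b_1,b_2)$.
\end{proof}

\subsection{Assembling the Selector}

\subparagraph{Construction.}
A \emph{branch} contains splitters $S_1,\ldots,S_d$. For $i<d$, the first output port of $S_i$ is glued to the input port of $S_{i+1}$. The first output port of $S_d$ is discarded. The second output port of each $S_i$ is glued to the input port of an inverter, whose output port is glued to the input port of a second inverter. The output port of this second inverter is an exit. The input port of $S_1$ is the input port of the branch.

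The selector consists of a \emph{central} inverter and two branches, whose input ports are glued to the two ports of the central inverter. The exits of one branch form $P$ and those of the other form $N$. There are $4d+1$ inverters and $2d$ splitters, and hence $\Oh(d\Delta)$ vertices.

\subparagraph{Correctness.}
In any coloring, one port of the central inverter is equal by Lemma~\ref{lem:inverter}. By Lemma~\ref{lem:splitter}, all ports of all splitters in the adjacent branch are equal. Two applications of Lemma~\ref{lem:inverter} per exit show that all exits of this branch are equal. This proves (a).

For (b), color the central inverter so that its equal port faces the family of equal exits. Color the splitters of both branches in order by Lemma~\ref{lem:splitter}. Now the second output port of each splitter is equal if and only if the corresponding exit is equal. Give the two edges between the two inverters different colors if the exit is equal, and the same color otherwise. By Lemma~\ref{lem:inverter}, the coloring extends to both inverters.

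\subparagraph{Width.}
A filter has the path decomposition
\[
\{u_1,u'_1,u_4\},\quad \{u'_1,u_2,u'_3,u_4\},\quad \{u_2,u'_2,u_3,u'_3,u_4\},\quad \{u_2,u'_3,u_4,u'_4\}.
\]
The first bag contains the ends $u_1,u_4$ of the input, and the last bag contains the ends $u'_3,u'_4$ of the output. Whenever we glue an output to an input below, we put a \emph{link bag} between the two decompositions. It consists of the four ends involved.

For an inverter, we start with the bag that consists of $o$ and the vertices $u_1,u_4$ of the first filter, and we continue with the filters in order. All bags have size at most $5$. The first bag contains the ends of the input port and the last bag contains those of the output port. For a splitter, we add $u_1$ to all four bags and $u'_2$ to the last one. These bags have size at most $6$, and the last one contains the ends of both output ports.

For a branch, we proceed as follows for $i=1,\ldots,d$. We list the bags of $S_i$. We then list the bags of its two inverters, each preceded by a link bag, and one bag with the two ends of the exit. To all of these bags after $S_i$ we add the two ends of the first output port of $S_i$. If $i<d$, we continue with the link bag to $S_{i+1}$. All bags have size at most $7$, and the bag of each exit has size $4$.

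Finally, we list the decomposition of one branch in reverse, a link bag, the central inverter, a link bag, and the other branch. This proves (c) and completes the proof of Theorem~\ref{thm:selector}.

\section{Edge Coloring}\label{sec:main}

We now combine the selectors with a single clique.

\begin{theorem}\label{thm:main}
\prob{Edge Coloring} is \NP-complete on graphs of linear clique-width at most $12$, even if a linear $12$-expression is part of the input.
\end{theorem}

\subparagraph{Construction.}
Membership in \NP is clear. We reduce from \prob{3-SAT}. Let $\varphi$ be a formula with $m\geq1$ clauses, each a list of exactly three literals, in which every variable occurs. Let $r=6m$ and $\Delta=18m^2$.

Let $K$ be a simple clique on the $r$ vertices $v^-_{j,i}$ and $v^+_{j,i}$, where $j\in[m]$ and $i\in[3]$. The six vertices with first index $j$ form \emph{block} $j$. We define the \emph{base demands}
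\[
D_0(v^-_{j,i})=6(m-j)+\sigma_i \qquad\text{and}\qquad D_0(v^+_{j,i})=6(m-j)+\tau_i,
\]
where $(\sigma_1,\sigma_2,\sigma_3)=(4,3,3)$ and $(\tau_1,\tau_2,\tau_3)=(1,1,0)$. Note that $D_0(v)\leq r-2$ for all $v\in K$, and that the base demands sum to $\sum_{j=1}^m(36(m-j)+12)=18m^2-6m$.

\begin{definition}\label{def:instance}
The multigraph $H$ is obtained from the clique $K$ as follows.
\begin{itemize}
\item We add a vertex $p$. For each $v\in K$ we add a vertex $\hat v$, which is joined to $v$ by $\Delta-(r-1)$ parallel edges and to $p$ by $D_0(v)$ parallel edges.
\item For each variable $z$ we add a selector with families $P_z$ and $N_z$, where $d$ is the number of occurrences of $z$.
\item We assign the exits bijectively to the vertices of $K$. If the $i$th literal of clause $j$ is $z$, then $v^+_{j,i}$ gets an exit from $P_z$ and $v^-_{j,i}$ gets an exit from $N_z$. If this literal is $\neg z$, then $v^+_{j,i}$ gets an exit from $N_z$ and $v^-_{j,i}$ gets an exit from $P_z$.
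\item For each $v\in K$, the first half-edge of its exit is attached to $p$ and the second to $\hat v$.
\end{itemize}
\end{definition}

The vertex $p$ has degree $(18m^2-6m)+6m=\Delta$, each $v\in K$ has degree $\Delta$, and $\hat v$ has degree $\Delta-(r-1)+D_0(v)+1\leq\Delta$. So $H$ has maximum degree $\Delta$.

Let $\alpha$ be a truth assignment. We call $v\in K$ \emph{active} if its exit belongs to $P_z$ for a variable $z$ that is true, or to $N_z$ for a variable $z$ that is false. Thus, $v^+_{j,i}$ is active if and only if the $i$th literal of clause $j$ is true, and $v^-_{j,i}$ is active if and only if it is false. The \emph{demand} of $v$ is $D_\alpha(v)=D_0(v)+1$ if $v$ is active, and $D_\alpha(v)=D_0(v)$ otherwise. Each block has exactly three active vertices, so the demands in block $j$ sum to $36(m-j)+15$.

\subparagraph{Correctness.}
The first lemma shows that the edges of the clique can meet the demands exactly when all clauses are satisfied. For $S\subseteq K$, let $t(S)$ be the number of edges of the clique with at least one end in $S$.

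\begin{lemma}\label{lem:demands}
If $\sum_{v\in S}D_\alpha(v)\leq t(S)$ for all $S\subseteq K$, then $\alpha$ satisfies $\varphi$. If $\alpha$ satisfies $\varphi$, then the clique has an orientation in which every vertex $v$ has out-degree $D_\alpha(v)$.
\end{lemma}

\begin{proof}
For the first claim, fix a clause $j$ and let $k$ be its number of false literals. Let $S$ consist of the blocks $1,\ldots,j-1$ and the vertices $v^-_{j,1},v^-_{j,2},v^-_{j,3}$. A block $j'$ has $15$ inner edges and $36(m-j')$ edges to later blocks. The three vertices $v^-_{j,i}$ meet $12$ inner edges of block $j$ and $18(m-j)$ edges to later blocks. With $C=\sum_{j'<j}(36(m-j')+15)+18(m-j)$ we get
\[
t(S)=C+12\qquad\text{and}\qquad \sum_{v\in S}D_\alpha(v)=C+10+k.
\]
Hence $k\leq2$, and the clause is satisfied.

For the second claim, orient all edges between different blocks towards the later block. This gives each vertex of block $j$ exactly $6(m-j)$ outgoing edges. It remains to find a tournament on block $j$ with out-degrees $\sigma_i+1-\lambda_i$ and $\tau_i+\lambda_i$ for $i\in[3]$, where $\lambda_i=1$ if the $i$th literal is true and $\lambda_i=0$ otherwise. Sort these six numbers as $s_1\leq\dots\leq s_6$. The numbers $\tau_i+\lambda_i$ are at most $2$, and the other three lie between $3$ and $5$. So $s_1,s_2,s_3$ are the numbers $\tau_i+\lambda_i$, and at most one of them is zero. Therefore $s_1\geq0$ and $s_1+s_2\geq1$. Since the clause is satisfied, $s_1+s_2+s_3=2+\lambda_1+\lambda_2+\lambda_3\geq3$, and consequently $s_1+\dots+s_4\geq6$. The total is $15$, so $s_1+\dots+s_5\geq10$. By Theorem~\ref{thm:landau}, the tournament exists.
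\end{proof}

Given $\alpha$, we say that an edge at $p$ is \emph{reserved} for $v\in K$ if it is one of the $D_0(v)$ edges between $p$ and $\hat v$, or if $v$ is active and the edge belongs to the exit of $v$. Exactly $D_\alpha(v)$ edges are reserved for $v$, and no edge is reserved for two vertices.

\begin{lemma}\label{lem:sound}
If $H$ has a $\Delta$-coloring, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a $\Delta$-coloring. Let $\alpha$ set $z$ to true if all exits in $P_z$ are equal, and to false otherwise. In the latter case all exits in $N_z$ are equal by Theorem~\ref{thm:selector}(a). So the exit of every active vertex is equal.

Let $c$ be the color of an edge reserved for $v$. Then $c$ appears on an edge at $\hat v$ that does not go to $v$: either on the reserved edge itself or on the other edge of the exit. Hence $c$ does not appear between $v$ and $\hat v$. Since $v$ has degree $\Delta$, the color $c$ appears on an edge of the clique at $v$.

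All edges at $p$ have different colors. Thus, for each $S\subseteq K$, at least $\sum_{v\in S}D_\alpha(v)$ different colors appear on the $t(S)$ edges of the clique that meet $S$. By Lemma~\ref{lem:demands}, $\alpha$ satisfies $\varphi$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $H$ has a $\Delta$-coloring.
\end{lemma}

\begin{proof}
Let $\alpha$ satisfy $\varphi$, and orient the clique as in Lemma~\ref{lem:demands}. Color the $\Delta$ edges at $p$ with pairwise different colors. For each $v\in K$, assign the colors of the $D_\alpha(v)$ edges reserved for $v$ bijectively to the outgoing edges of $v$. Then all edges of the clique have different colors. The $\Delta-(r-1)$ edges between $v$ and $\hat v$ get the colors that do not appear on the edges of the clique at $v$.

Next, we color the edge of the exit of $v$ that ends in $\hat v$. If $v$ is active, it gets the color of the other edge of the exit, so the exit is equal. If $v$ is not active, then $D_\alpha(v)\leq r-2$, so $v$ has an incoming edge in the clique, and we use the color of that edge. In this case the other edge of the exit is not reserved for any vertex. Its color does not appear in the clique, so the exit is unequal.

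In both cases, the $D_0(v)+1$ edges at $\hat v$ that do not go to $v$ have the colors of pairwise different edges of the clique at $v$. Hence there is no conflict at $\hat v$, and clearly there is none at $v$ or $p$. For each variable $z$, all exits in one of $P_z$ and $N_z$ are equal and all exits in the other are unequal. By Theorem~\ref{thm:selector}(b), the coloring extends to all selectors.
\end{proof}

\subparagraph{Width.}
Concatenate the path decompositions of the selectors given by Theorem~\ref{thm:selector}(c). For each $v\in K$, add $v$ and $\hat v$ to the bag of the exit of $v$, which then has size at most $6$. Finally, add $p$ to all bags. This is a path decomposition of $H-E(H[K])$ with bags of size at most $8$. Theorem~\ref{thm:expand}, with $b=8$ and $q=1$, yields a graph $G$ and a linear $12$-expression for it. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $G$ has a $\Delta$-coloring if and only if $\varphi$ is satisfiable.

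\subparagraph{Running Time.}
The formula has $3m$ occurrences of variables, so $H$ has $\Oh(m\Delta)$ vertices and $G$ has $\Oh(m\Delta^2)=\Oh(m^5)$ vertices. All steps take polynomial time, which proves Theorem~\ref{thm:main}.

Under the Exponential Time Hypothesis (ETH), \prob{3-SAT} cannot be solved in time $2^{o(m)}$~\cite{IPZ01}. The bounds on the size and degree of $G$ therefore give the following.

\begin{corollary}\label{cor:eth}
Unless ETH fails, \prob{Edge Coloring} on $n$-vertex graphs of maximum degree $\Delta$ and linear clique-width at most $12$ can be solved neither in time $2^{o(n^{1/5})}$ nor in time $2^{o(\sqrt{\Delta})}n^{\Oh(1)}$.
\end{corollary}

\subparagraph{Generalization to regular graphs.}
With a larger number of labels, the instances can be made regular.

\begin{theorem}\label{thm:regular}
Deciding whether a regular graph has a $1$-factorization is \NP-complete on graphs of linear clique-width at most $21$, even if a linear $21$-expression is part of the input.
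\end{theorem}

\begin{proof}
Take two copies of $H$, and join the two copies of each vertex $x$ by $\Delta-\deg_H(x)$ parallel edges. The resulting multigraph $H'$ is $\Delta$-regular. A $\Delta$-coloring of $H'$ restricts to one of $H$. Conversely, given a $\Delta$-coloring of $H$, use it on both copies and give the new edges at $x$ the colors that are missing at $x$.

The vertices of $K$ have degree $\Delta$ in $H$, so the two copies of $K$ induce two disjoint simple cliques in $H'$. Putting both copies of each vertex into the bags constructed above gives a path decomposition of $H'$ without the edges of these cliques, with bags of size at most $16$. The claim follows from Theorem~\ref{thm:expand} with $b=16$ and $q=2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that \prob{Edge Coloring} is \NP-complete on graphs of bounded linear clique-width, even for regular graphs. Thus, the polynomial-time algorithms for bounded treewidth and for cographs have no common generalization to bounded clique-width unless $\mathsf{P}=\NP$. For one matching, summarizing interchangeable vertices by capacities leads to fast algorithms. For a partition into matchings, the capacities on a single clique are expressive enough to check all clauses of a formula.

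We have not tried to optimize the number of labels. The complexity remains open for clique-width between $3$ and $11$, and in particular for distance-hereditary graphs. Our inverter is a chain whose length grows with $\Delta$, so the instances contain long induced paths. An inverter of bounded tree-depth would be a step towards hardness on graphs that exclude a fixed induced path, a case of the classification problem raised by Galby et al.~\cite{GLPR19}. Finally, can the same use of a clique show that \prob{Total Coloring} is \NP-complete for bounded clique-width?

\end{document}
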